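\documentclass[12pt]{iopart}

\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{\left\vert #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right\vert}
\newcommand{\nb}{\bar{n}}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\trc}{\mathrm{tr}}

\begin{document}
\title{Optimal Production of Fock Mixtures in Trapped Ions for Wide-Range Motional Metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic protocol that turns the thermal motion of a trapped ion into a nearly optimal probe for displacements of random phase. Each cycle halves the number of occupied Fock states with a single reset of the electronic state. Starting from $\nb\gg1$ phonons, the resulting mixture attains the largest gain allowed by its energy, about $2\nb+1$, up to an arbitrarily small fraction. It does so for amplitudes from below the single-shot resolution up to any fixed value $A$. The protocol takes $\log_2(A\sqrt{\nb})+O(1)$ cycles and, for a small enough Lamb-Dicke parameter, $O(\sqrt{\nb})$ sideband periods, whereas selective population trapping needs at least order $\nb$ of both. We prove that, among all protocols that keep the energy of order $\nb$, the number of cycles is optimal up to an additive constant and the duration up to a constant factor. The number of cycles is asymptotically half of the minimum needed for any pure probe.
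\end{abstract}

\section{Introduction}

The motion of a trapped ion responds to very weak electric fields and can be read out through its electronic state, which makes it an excellent force sensor \cite{Biercuk,Gilmore}. A force displaces the oscillator in phase space, and the precision reached with the motional ground state defines the standard quantum limit (SQL). Squeezing overcomes this limit when the phase of the force is known \cite{Burd}. When the phase changes from shot to shot, a probe with $\langle n\rangle$ phonons can improve the Fisher information by at most a factor $2\langle n\rangle+1$, and Fock states reach this value at every amplitude \cite{Wolf,Gorecki}. To prepare them, however, all the thermal entropy has to be removed. From an initial occupation $\nb$ this takes at least about $\log_2\nb$ resets of the electronic state. Modular-variable cooling, which was designed to save resets, takes about $3\log_2\nb$ \cite{deNeeve}.

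Several works have asked whether the entropy can be left in place. Delakouras, Rodr\'iguez and Cerrillo \cite{Delakouras} introduced selective population trapping (SPT), in which identical red-sideband pulses and resets accumulate a thermal distribution on the levels $n_0m^2$, and they found gains of a few decibels. Reina Rivero \emph{et al} \cite{Reina} accelerated the same dynamics by strong driving. Grochowski and Filip \cite{GF} showed that states with evenly spaced Fock populations reach $2\langle n\rangle+1$ in the limit of vanishing amplitude. For a known phase, parity-filtered thermal states and hot cat states are highly sensitive \cite{Hot,Prabhu}, and \cite{Hot} names the phase-insensitive case as a future direction. Ryan \emph{et al} \cite{Ryan} have mapped the parity of an ion onto its electronic state with phase-modulated sideband pulses and derived a speed limit for this map. These results do not tell how much preparation a hot probe needs in order to match a Fock state over a finite range of amplitudes.

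Here we answer this question. We construct a protocol whose output, which we call a \emph{comb state}, has a gain arbitrarily close to $2\nb+1$ in relative terms, over a range of amplitudes that does not shrink with temperature. It uses $\frac12\log_2\nb+O(1)$ cycles. We show that this is exponentially fewer than SPT needs for the same gain, and that it is the minimum for any probe of comparable energy and any readout. The protocol builds on known tools. Resolving the excitation number bit by bit goes back to Haroche, Brune and Raimond \cite{HBR} and underlies recent measurement-based Fock filters \cite{Deng,Choi,Zhang}. Number-selective composite pulses come from quantum signal processing \cite{LYC,GSLW,Majumdar,Ryan}, and uniform shifts of the phonon number from \cite{Um}. Our contributions are their combination into a measurement-free sequence of optimal duration, the proof of optimal gain at finite amplitude, and the matching lower bounds.

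In sec.~\ref{sec:protocol} we define the protocol and the comb states. Sec.~\ref{sec:kraus} derives its Kraus maps, accuracy and duration. In sec.~\ref{sec:metrology} we compare the displacement sensitivity of trapped and comb states. Sec.~\ref{sec:optimal} contains the lower bounds and the regime of validity, and is followed by the conclusions. The longer proofs are given in the appendices.

\section{Implementation of the Protocol\label{sec:protocol}}

We use the model of \cite{Delakouras}. A two-level system with states $\ket{g}$ and $\ket{e}$ is coupled to an oscillator of frequency $\nu$ by a laser of detuning $\Delta$, phase $\phi$, Rabi frequency $\Omega$ and Lamb-Dicke parameter $\eta$. With $\hbar=1$, $\sigma^+=\ket{e}\bra{g}$ and $D(\beta)=\exp(\beta\ad-\beta^*a)$,
\be
H=\frac{\Delta}{2}\sigma_z+\nu\ad a+\frac{\Omega}{2}\left[e^{i\phi}\sigma^+D(i\eta)+\mathrm{h.c.}\right].\label{eq:H}
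\ee
The ion starts in $\ket{g}$, with thermal populations $(1-z)z^n$ and $z=\nb/(\nb+1)$.

We work in the resolved-sideband limit, where off-resonant terms are dropped, but keep all orders in $\eta$. The dynamics then splits into doublets. The carrier ($\Delta=0$) couples $\ket{g,n}\leftrightarrow\ket{e,n}$, and the red sideband (RSB, $\Delta=\nu$) couples $\ket{g,n}\leftrightarrow\ket{e,n-1}$. In both cases we label the doublet by $n$. The respective Rabi frequencies are \cite{Leibfried}
\be
\Omega^c_n=\Omega e^{-\eta^2/2}L_n(\eta^2),\qquad
\Omega^r_n=\eta\Omega e^{-\eta^2/2}\frac{L^1_{n-1}(\eta^2)}{\sqrt n},\label{eq:rabi}
\ee
where $L_n$ and $L_n^1$ are Laguerre polynomials, and $\Omega^r_0=0$.

A \emph{composite pulse} is a train of equally long pulses with adjustable phases on one of these transitions. A jump of $\phi$ is equivalent to a rotation generated by $\sigma_z$, so such rotations cost no time. On each doublet a composite pulse acts as $e^{i\chi\sigma_z}e^{ih\sigma_x}e^{i\chi'\sigma_z}$, and we call $h\in[0,\pi/2]$ the \emph{transfer angle}. Only transfer angles will be prescribed. The phases $\chi,\chi'$ may depend on $n$ in any way.

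Choose a number of cycles $R$, set $S=2^R$, and let the cutoff $N$ be a multiple of $S$. The first cycle is the parity map of \cite{Ryan} followed by a reset to $\ket{g}$. Its RSB composite pulse has $h=\pi/2$ for odd $n<N$ and $h=0$ for even $n<N$, so the population ends on the even levels.

In cycle $j=2,\dots,R$, let $s=2^{j-1}$. The occupied levels below $N$ come in pairs
\be
l_b=b+\frac s2-1,\qquad u_b=l_b+s,\qquad b=0,2s,4s,\dots,N-2s.\label{eq:pairs}
\ee
The cycle merges every pair in three steps.
\begin{enumerate}
\item The upper level is marked by the operation $W^\dagger Z^\dagger V^\dagger ZVW$, with $Z=e^{-i\pi\sigma_z/4}$. Here $W$ is a carrier composite pulse with $h=\pi/4$ for all $n<N$. The RSB composite pulse $V$ has $h=\pi/2$ on the doublets $u_b,u_b+1$ and $h=0$ on the doublets $l_b,l_b+1$.
\item Two composite pulses with $h=\pi/2$ are applied, first on the carrier (for $n<N$) and then on the RSB (for $s/2\le n<N$). This is done $s/2$ times.
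\item The electronic state is reset to $\ket{g}$.
\end{enumerate}
The inverse of a composite pulse is obtained by reversing its order and adding $\pi$ to its phases. No measurement is read and no run is discarded. We call this protocol binary population merging (BPM).

As shown in the next section, BPM collects each block $mS\le n<(m+1)S$ on one level $t_m$, which we call a tooth. For ideal pulses and $N\to\infty$ the result is the comb state
\be
\mu_c=(1-z^S)\sum_{m=0}^\infty z^{mS}\ket{t_m}\bra{t_m},\qquad t_m=mS+\frac S2-1.\label{eq:comb}
\ee
For $S\ll\nb$ its entropy is approximately $1+\ln(\nb/S)$, compared with $1+\ln\nb$ initially. Each cycle thus removes one bit, while the relative change in energy is small.

\section{Kraus Maps Analysis and Duration\label{sec:kraus}}

Consider first ideal pulses. On an RSB doublet with $h=0$, $V$ is diagonal and $Z^\dagger V^\dagger ZV=1$. On a doublet with $h=\pi/2$, $V$ is antidiagonal, so $V^\dagger ZV=Z^\dagger$ and $Z^\dagger V^\dagger ZV=i\sigma_z$. The states $\ket{g,n}$ and $\ket{e,n}$ belong to the RSB doublets $n$ and $n+1$. The product therefore acts as the identity on the carrier doublet $l_b$ and as $i\sigma_z$ on the carrier doublet $u_b$. Since $W$ has $h=\pi/4$, we have $\bra{g,n}W^\dagger\sigma_zW\ket{g,n}=0$. Step (i) thus leaves $\ket{g,l_b}$ unchanged and sends $\ket{g,u_b}$ to $\ket{e,u_b}$, up to a phase.

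Again up to phases, each repetition in step (ii) acts as
\be
\ket{g,n}\to\ket{e,n}\to\ket{g,n+1},\qquad
\ket{e,n}\to\ket{g,n}\to\ket{e,n-1}.
\ee
After $s/2$ repetitions the two members of a pair meet at $b+s-1$. Restricted to the occupied levels, and up to a phase in each term, the Kraus maps of the cycle are
\be
K_g=\sum_b\ket{b+s-1}\bra{l_b},\qquad K_e=\sum_b\ket{b+s-1}\bra{u_b}.
\ee
The output levels are those of eq.~(\ref{eq:pairs}) with $s$ replaced by $2s$, and eq.~(\ref{eq:comb}) follows by induction.

The required pulses can be approximated efficiently. Take finitely many doublets whose Rabi frequencies, in absolute value, are at least $w>0$ and differ by at least $w$ whenever the prescribed angles differ. Then a composite pulse of duration at most
\be
\frac{8\pi}{w}\left\lceil\log_2\frac8\delta\right\rceil\label{eq:filter}
\ee
realizes all the angles to within $\delta$, for any $0<\delta<1$. In \ref{app:pulses} we prove this and deduce the following properties of BPM for any $0<\epsilon\le1/2$.
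\begin{itemize}
\item[(P1)] For all but finitely many values of $\eta$, the pulses can be chosen so that every initial level $n<N$ reaches its tooth with probability at least $1-\epsilon$.
\item[(P2)] For every initial level, including $n\ge N$, the phonon number changes by at most $S$.
\item[(P3)] No value with $0<\eta\sqrt N\le1/2$ is excluded in (P1). In this range the total duration of all pulses obeys, with a numerical constant $C$,
\be
T\le\frac{C}{\eta\Omega}\left(\sqrt N\ln\frac2\epsilon+\sqrt S\ln\frac S\epsilon\right).\label{eq:T}
\ee
\end{itemize}
The first term in eq.~(\ref{eq:T}) has no factor $R$ because the distance between the levels to be resolved doubles in each cycle.

\section{Displacement Sensitivity and Quantum Metrology\label{sec:metrology}}

A force of amplitude $\alpha>0$ and random phase transforms a probe $\rho$ into
\be
\rho_\alpha=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,D(\alpha e^{i\varphi})\,\rho\,D^\dagger(\alpha e^{i\varphi}).\label{eq:channel}
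\ee
A measurement with outcome probabilities $P_y(\alpha)$ has Fisher information $\mathcal F=\sum_y(P_y')^2/P_y$, where the prime denotes $\partial/\partial\alpha$. The SQL is $\mathcal F=4$. We define the gain $G(\alpha)$ as the supremum of $\mathcal F/4$ over all measurements. It satisfies \cite{Wolf,Gorecki}
\be
G(\alpha)\le2\langle n\rangle+1,\label{eq:ultimate}
\ee
where $\langle n\rangle$ is the mean phonon number of the probe. The statistics of a Fock mixture measured in the Fock basis do not depend on $\varphi$, so this setting includes that of \cite{Delakouras,Reina}.

\subsubsection*{Trapped State}

SPT uses RSB pulses of fixed length $2\pi/(\eta\Omega\sqrt{n_0})$, with $n_0$ a positive integer. In the Jaynes-Cummings model, on which both \cite{Delakouras} and \cite{Reina} are based, we show in \ref{app:time} that after $R$ cycles of total duration $T$
\be
G_{SPT}(\alpha)\le2+\frac{2\pi^2R}{n_0}\le2+\pi\eta\Omega T.\label{eq:spt}
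\ee
This holds for every temperature, amplitude and readout. A gain of order $\nb$ therefore costs at least order $\nb$ cycles and a time of order $\nb/(\eta\Omega)$.

\subsubsection*{Comb State}

A displacement spreads the level $n$ over roughly $|k-n|\le2\alpha\sqrt n$. If the teeth are further apart than $4\alpha\sqrt n$, the final phonon number $k$ reveals which tooth was occupied, and one expects the mixture to perform like a known Fock state. To cover amplitudes up to $A$ we therefore take a constant $K\ge2$ and set
\be
R=\left\lceil\log_2\left(4A\sqrt{K\nb}\right)\right\rceil,\qquad N=S\left\lceil\frac{K\nb}{S}\right\rceil,\qquad\epsilon=\frac1K.\label{eq:design}
\ee
Our main result is the following.

\emph{For every $0<\kappa<1$ there is a constant $K$, depending only on $\kappa$, with this property. For every $A>0$ and all sufficiently large $\nb$, BPM with the parameters (\ref{eq:design}), followed by a measurement of the phonon number, achieves}
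\be
G(\alpha)\ge(1-\kappa)(2\nb+1)\qquad\mbox{for all}\quad\frac{\kappa}{\sqrt{\nb}}\le\alpha\le A.\label{eq:main}
\ee

The proof is given in \ref{app:gain} and includes the pulse errors and the population above the cutoff. It uses only (P1) and (P2), so it applies to all $\eta$ outside a countable set. By (P2), $\langle n\rangle\le\nb+O(\sqrt{\nb})$, so eq.~(\ref{eq:main}) asymptotically saturates eq.~(\ref{eq:ultimate}) up to the fraction $\kappa$. The cost is
\be
R=\log_2\left(A\sqrt{\nb}\right)+O(1),\qquad T=O\left(\frac{\sqrt{\nb}}{\eta\Omega}\right),\label{eq:cost}
\ee
with constants that depend only on $\kappa$. The second estimate follows from (P3) and requires $\eta\sqrt N\le1/2$. At fixed range, and with a suitably hot initial state, the gain thus grows as $4^R$ and as $T^2$, whereas eq.~(\ref{eq:spt}) is linear in both.

The improvement is already visible at the temperatures studied in \cite{Delakouras}. Four cycles give teeth at $7,23,39,\dots$. We may keep the readout of that work, a projection on a single Fock state, and choose $\ket{7}$. At $\alpha=0.2$ the other teeth contribute negligibly, and eq.~(\ref{eq:comb}) gives
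\be
\frac{\mathcal F}{4}=\frac{(1-z^{16})\,(d')^2}{1-(1-z^{16})\,d^2},\qquad d=e^{-\alpha^2/2}L_7(\alpha^2),\label{eq:binary}
\ee
with $d^2\approx0.521$ and $(d')^2\approx6.61$. With number readout, the gain of eq.~(\ref{eq:comb}) tends to $2\langle n\rangle+1$ as $\alpha\to0$ \cite{GF}, where $\langle n\rangle=7+16z^{16}/(1-z^{16})$. Table~\ref{tab} evaluates these expressions. At $\nb=5$ part of the improvement comes from the increase of $\langle n\rangle$ to $7.9$.

\begin{table}[h]
\caption{\label{tab}Gain over the SQL, as a ratio, for ideal trapped states and ideal four-cycle comb states. The values in the first row are labelled as decibels in \cite{Delakouras}. We read them as ratios, which favours them and agrees with the 2.4~dB quoted for $\nb=5$ in \cite{Reina}.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\nb=5$ & $\nb=10$ & $\nb=15$\\
\hline
Trapped state, one projector \cite{Delakouras} & 1.75 & 2.75 & 3.5\\
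Comb state, one projector, $\alpha=0.2$ & 12.3 & 8.7 & 6.4\\
Comb state, number readout, $\alpha\to0$ & 16.8 & 23.9 & 32.7\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Optimality of the Protocol\label{sec:optimal}}

\subsubsection*{Number of Repetitions}

Consider any protocol that starts from the thermal state and consists of arbitrary joint unitaries and at most $R$ operations with two Kraus maps each. A reset, an electronic measurement, and a measurement followed by a reset are all of this type. The outcomes may be used for feedback and in the final estimation. The probe may be entangled with the electronic state, and any joint readout is allowed. Information is counted per attempt, so discarded runs are included. In \ref{app:cycles} we prove that
\be
G(\alpha)\le76\,E\left[\frac{2^R\sqrt E}{(\nb+1)\,\alpha}\right]^{2/9},\qquad E^2=\left\langle(\ad a+1)^2\right\rangle+\alpha^4,\label{eq:lower}
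\ee
where the average is taken in the probe.

Suppose that the energy stays of the initial order, in the sense that $E\le B\nb$ for a constant $B$. For BPM one can take $B=2$ at large $\nb$. A gain $G(A)\ge c\nb$ then requires
\be
R\ge\log_2\left(A\sqrt{\nb}\right)-\frac12\log_2B-\frac92\log_2\frac{76B}{c}.
\ee
This matches eq.~(\ref{eq:cost}) up to an additive constant, in its dependence on both $\nb$ and $A$.

Two comparisons follow. First, a hot probe with $E=O(\nb)$ made with a bounded number of measurements or resets has $G=O(\nb^{8/9})$ at any fixed amplitude of random phase. This applies to parity-filtered states and hot cat states \cite{Hot,Prabhu}, whose gain in this task is thus a vanishing fraction of that of the comb. Second, preparing a pure state with mean fidelity at least $1/2$, even a state that depends on the outcomes, requires $R\ge\log_2(\nb+1)-1$ (\ref{app:cycles}). Every route through the ground state or a heralded Fock state therefore needs asymptotically at least twice as many cycles as BPM.

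\subsubsection*{Preparation Time}

Let the motion be controlled through eq.~(\ref{eq:H}) for a total time $T$, with arbitrary detunings and phases and with Rabi frequency at most $\Omega$. Operations on the electronic state alone and unconditional displacements are free. Without any further approximation, we show in \ref{app:time} that
\be
G(\alpha)\le(1+\eta\Omega T)^2.\label{eq:speed}
\ee
The duration in eq.~(\ref{eq:cost}) is therefore optimal up to a constant factor. The speed limit for parity maps in \cite{Ryan} has the same scaling, so the whole comb costs only a constant factor more time than its first bit.

\subsubsection*{Regime of Validity}

Equation~(\ref{eq:main}) and the optimality statements concern large $\nb$. We have not evaluated $K$, and the constants in eqs.~(\ref{eq:filter}) and (\ref{eq:lower}) are not optimized. In particular, eq.~(\ref{eq:lower}) fixes the scaling but is not restrictive at the temperatures of table~\ref{tab}. We also claim no advantage in absolute time at those temperatures, since BPM needs resolved sidebands while \cite{Reina} operates at $\Omega=\nu$. Off-resonant excitation, heating and photon recoil are left out, as in the analytical treatment of \cite{Delakouras}. Number-resolved readout is assumed in eq.~(\ref{eq:main}), as in \cite{GF}, and is not counted as part of the preparation.

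\section*{Conclusions}

A thermal ion can be made almost as sensitive as a Fock state of the same energy, over a fixed range of amplitudes, while keeping asymptotically half of its entropy. Binary population merging achieves this with carrier pulses, red-sideband pulses and $\frac12\log_2\nb+O(1)$ resets. Compared with selective population trapping, it reduces the number of cycles exponentially and the pulse time quadratically. At comparable energy, other pulse sequences, feedback and other readouts can improve the first only by an additive constant and the second only by a constant factor. Finding the sharp constants and the best number of cycles in the presence of heating remain open problems.

\appendix

\section{Composite Pulses\label{app:pulses}}

\subsubsection*{Proof of eq.~(\ref{eq:filter})}

We use the following result (theorems 3 and 5 in the arXiv version of \cite{GSLW}). Let $\tilde P$ be a real even polynomial of degree at most $2m$, and $\tilde Q$ a real odd polynomial of degree at most $2m-1$, with $\tilde P(x)^2+(1-x^2)\tilde Q(x)^2\le1$ on $[-1,1]$. Then there are phases $\phi_0,\dots,\phi_{2m}$ such that, for all $\theta\in[0,\pi]$, the first row of $e^{i\phi_0\sigma_z}\prod_{j=1}^{2m}(e^{i\theta\sigma_x}e^{i\phi_j\sigma_z})$ is $(P(\cos\theta),\,iQ(\cos\theta)\sin\theta)$, with $\mathrm{Re}\,P=\tilde P$ and $\mathrm{Re}\,Q=\tilde Q$.

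Let $\omega_i$ be the absolute Rabi frequencies and $h_i$ the prescribed angles. Take segments of length $\tau=\pi/(2\max_i\omega_i)$, and set $\vartheta_i=\omega_i\tau$ and $v=w\tau/2$. With suitable basis phases, a segment acts on doublet $i$ as $e^{i\theta\sigma_x}$ with $\theta=\vartheta_i/2$. The intervals $(\vartheta_i-v,\vartheta_i+v)$ lie in $(0,\pi)$, and they are disjoint when their angles differ. Hence there is an odd $2\pi$-periodic step function $h(\vartheta)$ that equals $h_i$ on the $i$th interval.

We smooth $e^{ih}$ with a kernel proportional to $f^{2r}$, where $r\ge1$ is an integer and
\be
f(\vartheta)=\frac{\sin(q\vartheta/2)}{q\sin(\vartheta/2)},\qquad q=\lceil2\pi/v\rceil.
\ee
This kernel is an even, nonnegative trigonometric polynomial of degree $m=r(q-1)$. From $|f|\le\pi/(q|\vartheta|)$, the integral of $f^{2r}$ over $v\le|\vartheta|\le\pi$ is at most $4\pi\,4^{-r}/[q(2r-1)]$. For $|\vartheta|\le2/(q\sqrt r)$ we have $f\ge1-(q\vartheta)^2/24$ and hence $f^{2r}\ge2/3$, so the full integral is at least $8/(3q\sqrt r)$. The normalized kernel thus has weight at most $5\cdot4^{-r}$ outside $(-v,v)$. Its convolution $F$ with $e^{ih}$ satisfies
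\be
|F|\le1,\qquad\left|F(\vartheta_i)-e^{ih_i}\right|\le10\cdot4^{-r}.
\ee
Since $\mathrm{Re}\,F$ is even and $\mathrm{Im}\,F$ is odd, $F(2\theta)=\tilde P(\cos\theta)+i\tilde Q(\cos\theta)\sin\theta$ with polynomials that meet the conditions above.

The resulting pulse has transfer angles $\tilde h_i$ with $[\mathrm{Im}\,F(\vartheta_i)]^2\le\sin^2\tilde h_i\le1-[\mathrm{Re}\,F(\vartheta_i)]^2$. For angles in $[0,\pi/2]$ this gives
\be
\sin^2(\tilde h_i-h_i)\le\left|\sin^2\tilde h_i-\sin^2h_i\right|\le20\cdot4^{-r},
\ee
so $|\tilde h_i-h_i|\le8\cdot2^{-r}$. The duration is $2m\tau\le8\pi r/w$, and $r=\lceil\log_2(8/\delta)\rceil$ proves eq.~(\ref{eq:filter}). The pulse is within $\delta$, in operator norm, of a unitary with exactly the prescribed angles. The state $\ket{g,0}$ is dark on the RSB and needs no condition.

\subsubsection*{Proof of (P1) and (P2)}

Up to a common factor, the $(\Omega_n^r)^2$ with $1\le n<N$ are nonzero polynomials in $\eta^2$ of different degrees. For all but finitely many $\eta$ they are therefore distinct and nonzero, and the $\Omega^c_n$ with $n<N$ are nonzero too. Equation~(\ref{eq:filter}) then applies to every pulse of the protocol with some $w>0$.

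Label the cycles by $s=1,2,4,\dots,S/2$. Cycle $s$ has at most $3s$ composite pulses, and we give each the accuracy $\delta_s=\epsilon/(6s^2)$. The error of the cycle in trace distance is at most $\epsilon/(2s)$. Quantum channels contract this distance, so the total error is at most $\epsilon$, which proves (P1).

Only RSB composite pulses change the phonon number, each by at most one. There are $S/2+2R-2\le S$ of them, which proves (P2).

\subsubsection*{Proof of (P3)}

Let $\eta^2N\le1/4$. For $n\le N$, the power series of $L_n(\eta^2)$ alternates with decreasing terms, so $3/4\le1-n\eta^2\le L_n\le1$. We also have $e^{-\eta^2/2}\ge7/8$ and $L^1_{n-1}=\sum_{j<n}L_j$. For $1\le n<N$ it follows that
\be
\frac{L_n^1}{\sqrt{n+1}}-\frac{L^1_{n-1}}{\sqrt n}\ge\frac1{\sqrt{n+1}}\left(L_n-\frac{\sqrt n}{\sqrt{n+1}+\sqrt n}\right)\ge\frac1{4\sqrt N}.
\ee
Consequently, for $0\le n<N$,
\be
\Omega_n^c\ge\frac\Omega2,\qquad\Omega^r_n\ge\frac{\eta\Omega\sqrt n}{2},\qquad\Omega^r_{n+1}-\Omega^r_n\ge\frac{\eta\Omega}{5\sqrt N}.
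\ee
In the selective RSB pulses of cycle $s$, doublets with different angles are at least $s/4$ apart, and every nonzero label is at least $s/4$. We may thus take $w=s\eta\Omega/(20\sqrt N)$. For the RSB pulses of step (ii) we take $w=\frac12\eta\Omega\sqrt{s/2}$, and for the $s/2+2$ carrier pulses $w=\Omega/2$. Using $\eta\le1/(2\sqrt s)$, the cycle lasts at most
\be
\frac{8\pi}{\eta\Omega}\left\lceil\log_2\frac{48s^2}{\epsilon}\right\rceil\left(\frac{40\sqrt N}{s}+3\sqrt s\right).
\ee
Summing over $s=1,2,4,\dots,S/2$ gives eq.~(\ref{eq:T}).

\section{Fisher Information of the Comb State\label{app:gain}}

Let $p_n$ be the populations of the prepared state. Coherences drop out of the number statistics after the phase average, so
\be
G\ge\sum_k\frac{(P_k')^2}{4P_k},\qquad P_k=\sum_np_nd_{kn}^2,\qquad d_{kn}=\bra{k}D(\alpha)\ket{n},
\ee
with $d_{kn}$ real. For a pure Fock state, an outcome with $d_{kn}\approx0$ can carry information that a tiny background would destroy. We first show that such outcomes carry a small share of the total, and then treat the mixture.

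\subsubsection*{A Single Tooth}

Fix $n$ and write $d_k=d_{kn}$. We have $D'=(\ad-a)D=D(\ad-a)$, and $D\ket{n}$ is an eigenvector of $(\ad-\alpha)(a-\alpha)$ with eigenvalue $n$. Hence $\sum_k(d_k')^2=2n+1$ and
\begin{eqnarray}
\sqrt k\,d_{k-1}-\sqrt{k+1}\,d_{k+1}=d_k',\label{eq:der}\\
\sqrt k\,d_{k-1}+\sqrt{k+1}\,d_{k+1}=\frac{k-n+\alpha^2}{\alpha}\,d_k.\label{eq:rec}
\end{eqnarray}
Given $\zeta>0$, call $k$ \emph{regular} for $n$ if $\zeta|d_k'|<\sqrt n\,|d_k|$, and define
\be
\Phi(n)=\frac1{2n}\sum_{k\ \mathrm{regular},\ |k-n|<S/2}(d'_k)^2.
\ee
Set $x=2\alpha\sqrt n$. Consider any sequence of parameters with $n\to\infty$, $\alpha/\sqrt n\to0$, $S/x\to\infty$ and $x\to x_*\in(0,\infty]$. We claim that
\be
\liminf\Phi(n)\ge\Phi_*(x_*,\zeta),\label{eq:claim}
\ee
for a function $0\le\Phi_*\le1$ that tends to $1$ as $\zeta\to0$, except at countably many finite values of $x_*$.

\emph{Finite $x_*$.} For $j\ge0$ one has $d_{n+j}=[n!/(n+j)!]^{1/2}\alpha^je^{-\alpha^2/2}L_n^j(\alpha^2)$, and negative $j$ follow from $d_{kn}=(-1)^{k-n}d_{nk}$. The locally uniform limit $n^{-j}L_n^j(y/n)\to y^{-j/2}J_j(2\sqrt y)$ (theorem 8.1.3 of \cite{Szego}) gives $d_{n+j}\to J_j(x_*)$ for every integer $j$, where $J_j$ is a Bessel function. By eq.~(\ref{eq:der}), $d'_{n+j}/\sqrt n\to J_{j-1}(x_*)-J_{j+1}(x_*)\equiv\Lambda_j$, and $\sum_j\Lambda_j^2=2$. Since $S\to\infty$, Fatou's lemma gives eq.~(\ref{eq:claim}) with $\Phi_*=\frac12\sum\Lambda_j^2$, summed over those $j$ with $\zeta|\Lambda_j|<|J_j(x_*)|$. This tends to $1$ as $\zeta\to0$ unless $x_*$ is a zero of some $J_j$.

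\emph{Infinite $x_*$.} Give $y_k=(k-n)/x$ the probability $(d_k')^2/(2n+1)$. The moments of this distribution are those of the operator
\be
\frac{D^\dagger\ad aD-n}{x}=\frac{a+\ad}{2\sqrt n}+\frac{\ad a-n+\alpha^2}{x}
\ee
in the normalized state proportional to $(\ad-a)\ket{n}$. A fixed moment involves only levels at a bounded distance from $n$. On these levels the last term tends to zero and $a/\sqrt n$ tends to the unit shift. The moments therefore converge to those of $y=\cos\theta$ with density $(2/\pi)\sin^2\theta$ on $(0,\pi)$. This limit has compact support, so the distributions converge weakly.

Fix an even integer $M$. Choose a finite union $\Theta\subset(0,\pi)$ of closed intervals that has limiting probability at least $1-1/M$ and contains no zero of $\sin j\theta$ for $1\le j\le M$. Outcomes with $y_k\in\cos\Theta$ eventually satisfy $|k-n|<S/2$, so it remains to bound the weight of the irregular ones among them.

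Let $k$ be irregular, with $y_k=\cos\theta$, $\theta\in\Theta$ and $b_k\equiv-d_k'/(2\sqrt n)\ne0$. Then $|d_k|\le2\zeta|b_k|$, and subtracting eq.~(\ref{eq:der}) from eq.~(\ref{eq:rec}) gives $d_{k+1}=b_k[1+O(\zeta)+o(1)]$. For $k<l\le k+M$, eq.~(\ref{eq:rec}) reads $d_{l+1}=2\cos\theta\,d_l-d_{l-1}$, up to errors $o(1)$ in the coefficients. Therefore
\be
d_{k+j}=b_k\left[U_j+O(\zeta)+o(1)\right],\qquad U_j=\frac{\sin j\theta}{\sin\theta},
\ee
for $0\le j\le M+1$, uniformly in $k$ and with constants that depend only on $M$.

For small $\zeta$ and large $n$ this has two consequences. First, for $1\le j\le M$ the ratio $|d_{k+j}/b_k|$ is bounded away from zero, while $|d'_{k+j}/b_k|=O(\sqrt n)$ by eq.~(\ref{eq:der}). The outcomes $k+1,\dots,k+M$ are thus regular, so these blocks are disjoint for different irregular $k$. Second, the identity $U_j^2+U_{j+1}^2-2\cos\theta\,U_jU_{j+1}=1$ implies $U_j^2+U_{j+1}^2\ge1/2$, so $\sum_{j=1}^Md_{k+j}^2\ge Mb_k^2/8$.

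Since $\sum_ld_l^2=1$, the sum of $(d_k')^2/(2n)=2b_k^2$ over these irregular outcomes is at most $16/M$. We conclude that $\liminf\Phi\ge1-17/M$ for all $\zeta$ below a threshold that depends only on $M$. As $M$ is arbitrary, the claim follows.

\subsubsection*{The Mixture}

Suppose that the main result fails for some $\kappa$. Then for every $K$ there is an $A$ for which eq.~(\ref{eq:main}) is violated at arbitrarily large $\nb$. Choose a sequence of violations with $K\to\infty$, and with $\nb\to\infty$ so fast that $S/\nb\to0$. Along it, $\alpha/\sqrt{\nb}\to0$ and $S/(\alpha\sqrt{\nb})\ge4\sqrt K\to\infty$. Passing to a subsequence, we may assume $\alpha\sqrt{\nb}\to\xi\in[\kappa,\infty]$.

By (P1), the total variation distance between $p_n$ and the populations $p_n^c$ of eq.~(\ref{eq:comb}) is at most $\epsilon+z^N\to0$. By (P2), $\langle n\rangle\le\nb+S$. Call a pair $(n,k)$ \emph{proper} if $n$ is a tooth and $|k-n|<S/2$. Each $k$ belongs to at most one proper pair. From $\sum_k(k-n)^2d_{kn}^2=\alpha^2(2n+1)+\alpha^4$ and Chebyshev's inequality, the improper pairs have total probability
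\be
\varrho\equiv\sum_{\mathrm{improper}}p_nd_{kn}^2\le\epsilon+z^N+4\,\frac{\alpha^2(2\langle n\rangle+1)+\alpha^4}{S^2}\to0.
\ee

Fix $\zeta>0$ and $B>1$. Set $\psi_k=d'_{kt}/d_{kt}$ if $(t,k)$ is proper, $\nb/B\le t\le B\nb$ and $k$ is regular for $t$. Otherwise set $\psi_k=0$. Then $|\psi_k|\le\sqrt{B\nb}/\zeta$. Completing the square gives $(P_k')^2/(4P_k)\ge\psi_kP_k'-\psi_k^2P_k$, so the gain of the number measurement is at least
\be
\sum_{n,k}p_n\left(2\psi_kd_{kn}d'_{kn}-\psi_k^2d_{kn}^2\right).
\ee
By the Cauchy-Schwarz inequality, the improper pairs contribute in absolute value at most
\be
\frac{2}{\zeta}\sqrt{B\nb\,\varrho\,(2\langle n\rangle+1)}+\frac{B\nb\varrho}{\zeta^2}=o(\nb).
\ee
The proper pairs contribute $\sum_t2t\,p_t\Phi(t)$, summed over the teeth in $[\nb/B,B\nb]$. Since $2t\Phi(t)\le2B\nb+1$, replacing $p_t$ by $p_t^c$ changes this sum by $o(\nb)$.

Finally, a thermal phonon number can be written as $\lfloor u/\ln(1/z)\rfloor$, where $u>0$ has density $e^{-u}$. Its tooth $t(u)$ has distribution $p^c$, and $t(u)/\nb\to u$. Equation~(\ref{eq:claim}) and Fatou's lemma show that the lower limit of the gain divided by $2\nb+1$ is at least
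\be
\int_{1/B}^Bu\,e^{-u}\,\Phi_*\left(2\xi\sqrt u,\zeta\right)du.
\ee
This tends to $1$ when $\zeta\to0$ and then $B\to\infty$. That contradicts the choice of the sequence and proves eq.~(\ref{eq:main}).

\section{Bound on the Number of Cycles\label{app:cycles}}

Let $\rho$ be any joint electronic and motional state with largest eigenvalue $\lambda$, and let $E\ge1$ be as in eq.~(\ref{eq:lower}). We first prove
\be
G(\alpha)\le76\,E\,\gamma^{2/9},\qquad\gamma=\lambda\sqrt E/\alpha.\label{eq:state}
\ee
By eq.~(\ref{eq:ultimate}), $G\le2E$, so we may assume $\gamma\le1$. Write $\hat n=\ad a$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert-Schmidt norms. Since $\alpha^2\le E$,
\be
\trc\left[(\hat n+1)^2\rho_\alpha\right]=\left\langle(\hat n+1+\alpha^2)^2+\alpha^2(2\hat n+1)\right\rangle\le6E^2.\label{eq:moment}
\ee
With $\hat m=\hat n+1/2$, define
\be
\mathcal L\rho=-[a,[\ad,\rho]]=a\rho\ad+\ad\rho a-\hat m\rho-\rho\hat m.\label{eq:L}
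\ee
We bound the gain in terms of $\mathcal L\rho_\alpha$ and $\rho_\alpha'$, and then show that the phase average makes both small.

\subsubsection*{Reduction to Trace Norms}

Let $\{M_y\}$ be any measurement and $G_y=(P_y')^2/(4P_y)$. Denote the integrand of eq.~(\ref{eq:channel}) by $\rho_\varphi$ and the phase average by an overline. With $B_\varphi=e^{i\varphi}\ad-e^{-i\varphi}a$ we have $\rho_\alpha'=\overline{B_\varphi\rho_\varphi+\rho_\varphi B_\varphi^\dagger}$. The Cauchy-Schwarz inequality gives
\begin{eqnarray}
G_y&\le\trc\left(M_y\overline{B_\varphi\rho_\varphi B_\varphi^\dagger}\right)\le2\,\trc\left[M_y(a\rho_\alpha\ad+\ad\rho_\alpha a)\right]\nonumber\\
&\le2\left|\trc(M_y\mathcal L\rho_\alpha)\right|+4\sqrt{P_yQ_y},
\end{eqnarray}
where $Q_y=\trc(M_y\hat m\rho_\alpha\hat m)$. The last term can be replaced by its minimum with $G_y$, which is at most $G_y^{1/3}(4\sqrt{P_yQ_y})^{2/3}=[4(P_y')^2Q_y]^{1/3}$. We sum over $y$, using H\"older's inequality and $\sum_yQ_y\le6E^2$, and obtain
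\be
G\le2\|\mathcal L\rho_\alpha\|_1+\left(24E^2\|\rho_\alpha'\|_1^2\right)^{1/3}.\label{eq:norms}
\ee

\subsubsection*{Effect of the Phase Average}

Let $\chi(\beta)$ be the trace of $\rho D(\beta)$ over the motion, a $2\times2$ matrix, and let $I_p=\int|\beta|^p\|\chi(\beta)\|_2^2\,d^2\beta/\pi$. Parseval's identity gives $I_0=\trc\rho^2\le\lambda$. The map $\mathcal L$ multiplies $\chi$ by $-|\beta|^2$, so $I_4=\|\mathcal L\rho\|_2^2$. Each of the four terms in eq.~(\ref{eq:L}) has Hilbert-Schmidt norm at most $\|(\hat n+1)\rho\|_2\le E\sqrt\lambda$. For example, $\|a\rho\ad\|_2^2=\trc(\hat n\rho\hat n\rho)\le\|\hat n\rho\|_2^2$. Thus $I_4\le16\lambda E^2$, and H\"older's inequality gives $I_1\le2\lambda\sqrt E$ and $I_3\le8\lambda E^{3/2}$.

The channel (\ref{eq:channel}) multiplies $\chi$ by $J_0(2\alpha|\beta|)$. For $x>0$, both $xJ_0(x)^2$ and $xJ_1(x)^2$ are at most $1$. This follows from $xJ_0^2\le2/\pi$ and from $\sqrt{x^2-1}\,J_1^2\le2/\pi$ for $x\ge1$ (section 13.74 of \cite{Watson}), using $J_1^2\le1/2$ when $x\le2$. Therefore
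\be
\|\mathcal L\rho_\alpha\|_2^2\le\frac{I_3}{2\alpha}\le4E\gamma,\qquad\|\rho_\alpha'\|_2^2\le\frac{2I_1}{\alpha}\le4\gamma.
\ee

To pass to trace norms, let $\Pi$ project on $\hat n\ge\ell$. For any operator $O$, the difference $O-\Pi O\Pi$ has rank at most $4\ell$, so
\be
\|O\|_1\le2\sqrt\ell\,\|O\|_2+\|\Pi O\Pi\|_1.
\ee
Equation~(\ref{eq:moment}) gives $\trc(\Pi\rho_\alpha)\le6E^2/\ell^2$. Each of the four terms of $\Pi(\mathcal L\rho_\alpha)\Pi$ has trace norm at most $6E^2/\ell$. For the two positive terms this is Markov's inequality, and for the other two it follows from $\|\Pi\hat m\rho_\alpha\Pi\|_1\le\|\hat m\sqrt{\rho_\alpha}\|_2\|\sqrt{\rho_\alpha}\Pi\|_2$. In the same way, $\overline{\trc(B_\varphi\rho_\varphi B_\varphi^\dagger)}=2\langle n\rangle+1\le2E$ gives $\|\Pi\rho_\alpha'\Pi\|_1\le2\sqrt{2E}\sqrt6E/\ell\le7E^{3/2}/\ell$.

Choosing $\ell=\lceil E\gamma^{-1/3}\rceil\le2E\gamma^{-1/3}$, we find
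\be
\|\mathcal L\rho_\alpha\|_1\le30\,E\gamma^{1/3},\qquad\|\rho_\alpha'\|_1\le13\sqrt E\,\gamma^{1/3}.
\ee
Equation~(\ref{eq:norms}) becomes $G\le60E\gamma^{1/3}+16E\gamma^{2/9}$, which proves eq.~(\ref{eq:state}).

\subsubsection*{Counting the Cycles}

A protocol has at most $2^R$ sequences $r$ of Kraus maps. Each acts as a contraction on the initial state, whose largest eigenvalue is $1/(\nb+1)$. If $r$ has probability $w_r$, its conditional state therefore has largest eigenvalue $\lambda_r\le1/[(\nb+1)w_r]$. Revealing $r$ cannot lower the information, so $G$ is at most the average of the conditional gains. We apply eq.~(\ref{eq:state}) to each conditional state and use $\sum_rw_rE_r^2=E^2$. H\"older's inequality gives
\be
\sum_rw_r^{7/9}E_r^{10/9}=\sum_r(w_rE_r^2)^{5/9}\,w_r^{2/9}\le E^{10/9}\,2^{2R/9},
\ee
and eq.~(\ref{eq:lower}) follows. Finally, the mean fidelity with any pure targets is at most $\sum_rw_r\lambda_r\le2^R/(\nb+1)$. This is the familiar limit of one bit per reset \cite{deNeeve} used in sec.~\ref{sec:optimal}.

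\section{Bounds on Trapping and on the Preparation Time\label{app:time}}

For a state with eigenvalues $\lambda_i$ and a generator $X$ written in its eigenbasis, the quantum Fisher information is \cite{BC}
\be
\mathcal F_Q(\rho,X)=2\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}|X_{ij}|^2.\label{eq:qfi}
\ee
By convexity, $G(\alpha)\le\max_\varphi\mathcal F_Q(\rho,X_\varphi)/4$, where $X_\varphi=iB_\varphi$.

\subsubsection*{Proof of eq.~(\ref{eq:spt})}

For a Fock mixture, eq.~(\ref{eq:qfi}) gives
\be
G\le\sum_n(n+1)\frac{(p_n-p_{n+1})^2}{p_n+p_{n+1}}\le2\mathcal I(p),
\ee
where $\mathcal I(p)=\sum_n(n+1)(\sqrt{p_n}-\sqrt{p_{n+1}})^2$. The thermal state has $\mathcal I=(1-\sqrt z)/(1+\sqrt z)\le1$.

One SPT cycle maps $p_n$ to $\tilde p_n=c_n^2+s_{n+1}^2$, with $c_n=\sqrt{p_n}\cos\theta_n$, $s_n=\sqrt{p_n}\sin\theta_n$ and $\theta_n=\pi\sqrt{n/n_0}$ \cite{Delakouras}. The triangle inequality in the plane gives
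\be
\left(\sqrt{\tilde p_n}-\sqrt{\tilde p_{n+1}}\right)^2\le(c_n-c_{n+1})^2+(s_{n+1}-s_{n+2})^2.
\ee
We multiply by $n+1$, sum, and shift the index in the second term, which yields
\begin{eqnarray}
\mathcal I(\tilde p)&\le\sum_n(n+1)\left[(c_n-c_{n+1})^2+(s_n-s_{n+1})^2\right]\nonumber\\
&\le\mathcal I(p)+\sum_n(n+1)(\theta_{n+1}-\theta_n)^2\sqrt{p_np_{n+1}}.
\end{eqnarray}
The last sum is at most $\pi^2/n_0$, because $(n+1)(\sqrt{n+1}-\sqrt n)^2\le1$ and $\sum_n\sqrt{p_np_{n+1}}\le1$. Iterating, and using $T=2\pi R/(\eta\Omega\sqrt{n_0})$, proves eq.~(\ref{eq:spt}).

\subsubsection*{Proof of eq.~(\ref{eq:speed})}

In the interaction picture with respect to $\nu\ad a$, the operator $D(i\eta)$ in eq.~(\ref{eq:H}) becomes $D(i\eta e^{i\nu t})$. Its commutator with $X_\varphi$ is the same operator times a number of modulus at most $2\eta$. Hence $\|[H(t),X_\varphi]\|\le\eta\Omega$. This bound survives the time average that gives the resolved-sideband limit.

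Represent resets, measurements and feedback by unitaries with pure ancillas. The operations on the electronic state and the ancillas commute with $X_\varphi$, and an unconditional displacement only adds a constant to it. Up to such a constant, the full unitary $U$ therefore satisfies $U^\dagger X_\varphi U=X_\varphi+Y$ with $\|Y\|\le\eta\Omega T$.

By eq.~(\ref{eq:qfi}), $\sqrt{\mathcal F_Q}$ is a seminorm in the generator, bounded by twice the operator norm. The initial state $\rho_0$, including the ancillas, has $\mathcal F_Q(\rho_0,X_\varphi)=4/(2\nb+1)\le4$. Discarding the ancillas cannot increase $\mathcal F_Q$, so
\be
\sqrt{\mathcal F_Q(\rho,X_\varphi)}\le\sqrt{\mathcal F_Q(\rho_0,X_\varphi+Y)}\le2+2\eta\Omega T,
\ee
which proves eq.~(\ref{eq:speed}).

\end{document}
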